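# Exact Periodic Energy Exchange in Resonant Triads of Planetary Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intra-seasonal oscillations (IOs) of the atmosphere have been modeled as periodic energy exchange within four resonant triads of planetary waves. We prove that this exchange occurs in the full, untruncated barotropic vorticity equation on the rotating sphere and lasts forever. For each of the four triads we construct exact time-periodic solutions of small amplitude σ that stay within O(σ²) of a solution of the three-wave equations at all times. The exchanged fraction of the energy can be arbitrarily close to one. The result holds for every interacting triad that lies on no short loop of its cluster.

**Introduction.** In a finite domain, weakly nonlinear waves exchange energy mainly through discrete resonances, which form clusters of connected triads. Kartashova and L'vov [1] found four triads Δ₁,…,Δ₄ of spherical planetary waves that are isolated among the modes of degree ℓ ≤ 21. They interpreted IOs as the periodic energy exchange within these triads. Later work [2,3] extended the domain to ℓ ≤ 1000, found that only Δ₁ stays isolated, and argued from the resonant equations that the other three are almost separated from their clusters. Forced triads, frequency shifts due to zonal modes and precession resonances have also been studied [4–6].

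The cluster model discards all non-resonant interactions. Averaging theorems, such as [7] on the β-plane, justify this for a bounded number of exchange periods. Over longer times the discarded terms could drain the triad, because higher-order resonances are unavoidable and the wave frequencies accumulate at zero.

Among the known exact solutions on the sphere are steady flows and rigidly traveling waves [8], whose modes have constant energies. On the β-plane, quasi-periodic traveling waves have been constructed with forcing [9] and for the quasi-geostrophic equation with a free parameter [10]. Exact solutions with perpetual resonant beating are known for the quintic Schrödinger equation [11]. We know of no such result for resonant planetary waves.

The main message of this paper is that *the periodic energy exchange in each of the four triads is realized, for all time, by exact solutions of the barotropic vorticity equation*. We look for flows in which all fluid particles return to their positions at the same time. This removes the critical layers and leaves only finitely many small divisors.

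The proof draws on three known ideas. The first is the splitting of particle motion into wave and mean parts [12]. The second is that the linearized Lagrangian equations in two dimensions have a Fredholm structure [13]. The third is the control of small divisors by eigenvalue variation [14]. The estimates we need are proved below.

**1. Planetary waves and the main result.** Let λ be the longitude and μ the sine of the latitude, and measure time in units of the inverse rotation rate. The barotropic vorticity equation is

$$\partial_t\nabla^2\psi+2\partial_\lambda\psi+\{\psi,\nabla^2\psi\}=0,\qquad \{F,G\}=F_\lambda G_\mu-F_\mu G_\lambda . \tag{1}$$

It says that $q=\nabla^2\psi+2\mu$ is carried by the flow. The linear modes α = [m,ℓ] are $Y_\alpha e^{i\omega_\alpha t}$, with

$$\omega_\alpha=2m/N_\alpha,\qquad N_\alpha=\ell(\ell+1).$$

The orthonormal harmonic $Y_\alpha$ is $e^{im\lambda}$ times a real function of μ. We write −α = [−m,ℓ], with $Y_{-\alpha}=Y_\alpha^*$. The notation α = α′ + α″ means that both m and ω add.

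A *triad* consists of three modes with $m_j>0$ and distinct degrees such that

$$m_1+m_2=m_3,\quad \omega_1+\omega_2=\omega_3,\quad |\ell_1-\ell_2|<\ell_3<\ell_1+\ell_2,\quad \ell_1+\ell_2+\ell_3\ \text{odd}. \tag{2}$$

The last two conditions are necessary for the real coefficient Z in $\int\{Y_1,Y_2\}Y_3^*=iZ$ to be nonzero [3]. If three non-zonal modes are in resonance and two of their degrees coincide, then all three coincide and the modes do not interact.

The triad equations are

$$N_1\dot A_1=iZ(N_3-N_2)A_2^*A_3,\quad N_2\dot A_2=iZ(N_1-N_3)A_1^*A_3,\quad N_3\dot A_3=iZ(N_1-N_2)A_1A_2 .$$

By (2), $N_3$ lies between $N_1$ and $N_2$. For Z ≠ 0, a real rescaling $A_j=a_jB_j$ therefore gives

$$\dot B_1=iB_2^*B_3,\qquad \dot B_2=iB_1^*B_3,\qquad \dot B_3=iB_1B_2 . \tag{3}$$

Put $n_j=|B_j|^2$. The integrals are $I_1=n_1+n_3$, $I_2=n_2+n_3$ and $h=\mathrm{Re}(B_1B_2B_3^*)$, and $n=n_3$ obeys

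$$\dot n^2=4W(n),\qquad W(n)=n(I_1-n)(I_2-n)-h^2 .$$

The energies depend on h only through h², so we take h > 0. Let 𝒟 be the connected domain $I_1,I_2>0$, $0<h<h_{\max}(I_1,I_2)$, in which n oscillates between two simple roots $n_-<n_+$ of W. Call the period T. The scaling $B(\tau)\to cB(c\tau)$ maps every such orbit onto the surface $\mathcal D_0=\{T=2\pi\}$.

A *neighbor* of a triad Δ is another triad that shares a mode with it. We call Δ *loop-free* if each neighbor shares only one mode with Δ and no two neighbors share a mode outside Δ. In particular, isolated triads are loop-free.

**Theorem.** *Let Δ be a loop-free triad with Z ≠ 0, let 𝒪 ⊂ 𝒟₀ be non-empty and open, and let r ≥ 3 be an integer. There are constants K₀ and C with the following property. For every positive multiple K of K₀ there exist an amplitude σ with |1/σ − K| ≤ C, a rational β, a solution B of (3) with integrals in 𝒪, and a classical solution ψ of (1) such that*

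$$\sup_{t\in\mathbb R}\Big\|\psi(t)-\sigma\sum_{j=1}^3\big(a_jB_j(\sigma t)Y_je^{i\omega_jt}+{\rm c.c.}\big)\Big\|_{H^{r+2}}\le C\sigma^2, \tag{4}$$

$$\psi(t+2\pi/\sigma,\lambda,\mu)=\psi(t,\lambda+2\pi\beta,\mu). \tag{5}$$

*The flow is periodic in time and all particle paths are closed.*

Section 2 shows that Δ₁,…,Δ₄ satisfy the hypotheses. Sections 3–6 prove the theorem.

**2. Neighbors of the four triads.** Fix a mode [m,ℓ] with m > 0. A triad containing it is a relation [m″,ℓ″] = [m′,ℓ′] + [m,ℓ], with m′ and m″ of either sign. Replacing (α′,α″) by (−α″,−α′) if necessary, we may assume that d = ℓ″ − ℓ′ > 0. With s = ℓ′ + ℓ″ + 1, the resonance conditions give

$$m'=-\frac{mN'(N''-N)}{N\,d\,s},\qquad m''=-\frac{mN''(N'-N)}{N\,d\,s}. \tag{6}$$

The remaining conditions are that d < ℓ, ℓ + d is odd, s > ℓ + 1, neither ℓ′ nor ℓ″ equals ℓ, and m′ is an integer with |m′| ≤ ℓ′ and |m″| ≤ ℓ″.

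Since s < 2(ℓ″ + 1), the last inequality bounds N′. Since $4N'=(s-d)^2-1$ and $4(N''-N)=(s+d)^2-(2\ell+1)^2$, integrality restricts s. We obtain

$$N'<N(1+2d/m),\qquad s\ \text{ divides }\ m(d^2-1)\big((2\ell+1)^2-d^2\big). \tag{7}$$

Thus every mode belongs to finitely many triads. For the twelve modes of Δ₁,…,Δ₄, (7) gives ℓ′ ≤ 127 and leaves few enough cases to test in (6) by hand.

For example, take the mode [1,20]. For d = 1 we have m′ = −ℓ′(ℓ′−19)(ℓ′+22)/840 with 10 ≤ ℓ′ ≤ 34, and the admissible solutions are ℓ′ = 14, 28, 34. For d = 19, s must divide 2⁶·3³·5²·11 and 19 must divide N′(N″−N). This leaves ℓ′ = 17, 38, 56, and only 56 supplies the required factor 5. Table 1 gives the outcome for all twelve modes.

| Triad | Modes [m,ℓ] | All neighbors |
|---|---|---|
| Δ₁ | [4,12] [5,14] [9,13] | none |
| Δ₂ | [3,14] [1,20] [4,15] | [1,20] [14,29] [15,28]; [1,20] [33,35] [34,34]; [1,20] [15,75] [16,56]; [4,15] [10,24] [14,20] |
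| Δ₃ | [6,18] [7,20] [13,19] | [2,15] [5,24] [7,20] |
| Δ₄ | [1,14] [11,21] [12,20] | [1,14] [9,27] [10,24] |

*Table 1. Neighbors in the untruncated spectrum. The list agrees with Table I of [2], except that the triad [1,20] [33,35] [34,34] does not appear there.*

All four triads are loop-free. Their coefficients Z are nonzero by Table 1 of [1].

**3. Non-degeneracy of the triad oscillations.** Choose the time origin and the phases so that $n(0)=n_-$ and all $B_j(0)>0$. Then $B_j(-\tau)=B_j(\tau)^*$. The phase of $B_j$ grows at the rate $h/n_j$, so

$$B_j=e^{i\Theta_j\tau/T}b_j(\tau),\qquad \Theta_j=\int_0^T\frac{h\,d\tau}{n_j},$$

with $b_j$ of period T. Also $\Theta_3=\Theta_1+\Theta_2$, because $B_1B_2B_3^*$ stays in the right half-plane.

**Lemma 1.** *The Jacobian of $(T,\Theta_1,\Theta_2)$ with respect to $(h,I_1,I_2)$ is nonzero on an open, dense, scale-invariant subset of 𝒟.*

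*Proof.* The Jacobian is analytic and homogeneous, so it suffices to show that it is not identically zero. Let $I_2<I_1$ and let h be small. Write $T=\int_{n_-}^{n_+}dn/\sqrt W$ and $\Theta_j=h\int_{n_-}^{n_+}dn/((I_j-n)\sqrt W)$, j = 1,2, as integrals over a fixed contour around $[0,I_2]$. The pole at $n=I_2$ contributes π to $\Theta_2$. Hence

$$T=T^0+O(h^2),\qquad \Theta_1=-2hT^0_1+O(h^3),\qquad \Theta_2=\pi-2hT^0_2+O(h^3).$$

Subscripts on $T^0$ denote derivatives in $I_1,I_2$, and

$$T^0=\pi I_1^{-1/2}\Big(1+\frac{I_2}{4I_1}+\frac{9I_2^2}{64I_1^2}+\dots\Big).$$

The Jacobian is

$$-4h\big[(T^0_1)^2T^0_{22}-2T^0_1T^0_2T^0_{12}+(T^0_2)^2T^0_{11}\big]+O(h^3).$$

At $(I_1,I_2)=(1,0)$ the bracket equals 3π³/128. ∎

On 𝒟₀ put $\xi_j=\Theta_j/2\pi$, and define β and z by $\xi_j=m_j\beta-\omega_jz$. This is possible because $N_1\ne N_2$. By Lemma 1, (β,z) are local coordinates on a dense open part of 𝒟₀. For any mode put $\xi_\alpha=m_\alpha\beta-\omega_\alpha z$.

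We now use real functions of (θ,τ,λ,μ), where θ is a fast time and τ is a slow time of period 2π. *Even* and *odd* refer to the reflection (θ,τ,λ) → −(θ,τ,λ). A term $v_\alpha(\tau)e^{i\omega_\alpha\theta}Y_\alpha$ with m ≠ 0 is called *resonant*, and Π is the projection onto such terms. Put

$$D_1=\partial_\tau+\beta\partial_\lambda-z\partial_\theta,\qquad \psi_1=\sum_{j=1}^3a_jb_j(\tau)e^{i\omega_j\theta}Y_j+{\rm c.c.}$$

No neighbor contains two modes of Δ, so the triad equations give

$$\Pi\big(D_1\nabla^2\psi_1+\{\psi_1,\nabla^2\psi_1\}\big)=0. \tag{8}$$

The linearization of (8) on resonant functions is $\Lambda v=\Pi(D_1\nabla^2v+\{\psi_1,\nabla^2v\}+\{v,\nabla^2\psi_1\})$. In components,

$$(\Lambda v)_\alpha=-N_\alpha(\partial_\tau+i\xi_\alpha)v_\alpha+\sum_{\alpha=\alpha'+j}(N_j-N_{\alpha'})\,a_jb_jv_{\alpha'}\int\{Y_j,Y_{\alpha'}\}Y_\alpha^* , \tag{9}$$

where j = ±1, ±2, ±3, $a_{-j}=a_j$ and $b_{-j}=b_j^*$.

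**Lemma 2.** *Let ℓ₀ be at least the largest degree in Δ and its neighbors. On an open dense subset of 𝒟₀, Λ maps the smooth even resonant functions of degree at most ℓ₀ bijectively onto the odd ones.*

*Proof.* Λ is a finite periodic system of ordinary differential equations. Its leading part has index zero from even to odd functions, so it suffices to prove injectivity. Since Δ is loop-free, the system splits into blocks of three types.

*The triad itself.* An even solution of Λv = 0 is the derivative of a family of solutions of (3) with real initial data. Such data are smooth functions of $(h,I_1,I_2)$. The derivative is a periodic function plus

$$\tau\big[i\,\delta(\Theta_j/T)\,b_j-(\delta T/2\pi)\,\partial_\tau b_j\big].$$

Since $|b_j|$ is not constant, periodicity forces $\delta T=\delta\Theta_j=0$. Lemma 1 then gives v = 0.

*Single modes.* Here we need only $\xi_\alpha\notin\mathbb Z$, which holds on an open dense set.

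*Pairs α = α′ + j from a neighbor.* The equations are

$$(\partial_\tau+i\xi_\alpha)v_\alpha=ic\,b_jv_{\alpha'},\qquad (\partial_\tau+i\xi_{\alpha'})v_{\alpha'}=ic'\,b_j^*v_\alpha,$$

with real constants c, c′. Periodic solutions exist on the zero set of an analytic function on 𝒟₀, namely the determinant of the monodromy matrix minus the identity. Suppose that this function vanishes identically, and let $h\to h_{\max}$.

In this limit the $b_j$ are constant and $\xi_j=h/n_j$, so

$$n_1=\xi_2\xi_3,\qquad n_2=\xi_1\xi_3,\qquad n_3=\xi_1\xi_2 .$$

The condition T = 2π becomes $-2W''=1$, that is, $\xi_1^2+\xi_1\xi_2+\xi_2^2=1/4$. The limit points fill an arc of this ellipse. At each of them

$$(k+\xi_\alpha)(k+\xi_{\alpha'})=cc'\,n_{|j|}$$

for some integer k. One value of k occurs at infinitely many points, so this polynomial identity holds on the whole ellipse.

Its odd part under ξ → −ξ gives $k(\xi_\alpha+\xi_{\alpha'})=0$. The linear form $\xi_\alpha$ determines α, and α ≠ −α′, so k = 0. Hence $\xi_\alpha\xi_{\alpha'}=cc'n_{|j|}$ as quadratic forms. Therefore $\xi_\alpha$ and $\xi_{\alpha'}$ are multiples of the two forms $\xi_i$ with i ≠ |j|. The relation $\xi_\alpha-\xi_{\alpha'}=\xi_j$ forces the multiples to be ±1. Then ±α belongs to Δ, a contradiction. ∎

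**4. Lagrangian form and asymptotic series.** Let **x** be the position vector on the sphere, **e** the polar axis, and $R_s$ the rotation about **e** by the angle s. We seek particle motions

$$R_{-\sigma\beta t}\circ\mathbf X(\sigma t,\cdot)\circ R_{\sigma\beta t}, \tag{10}$$

where **X**(τ,·) is close to the identity and has period 2π in τ. Define

$$D=\sigma(\partial_\tau+\beta\partial_\lambda),\qquad \mathbf V=D\mathbf X+(1-\sigma\beta)\,\mathbf e\times\mathbf X,$$

$$J=\mathbf X\cdot(\mathbf X_\lambda\times\mathbf X_\mu),\qquad Q=\sum_i\{V_i,X_i\}.$$

If |**X**| = J = 1, then (10) preserves area and has a stream function of the form ψ(σt, λ+σβt, μ). The operator $UF=F\circ\mathbf X$ preserves brackets and satisfies $DU=U(D+\{\psi,\cdot\})$. Hence $\mathbf V=U\{\psi-\mu,\mathbf x\}$. The identity $\sum_i\{x_i,\{x_i,F\}\}=\nabla^2F$ gives $Q=U(\nabla^2\psi+2\mu)$. Equation (1) is therefore equivalent to

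$$|\mathbf X|=1,\qquad J=1,\qquad DQ=0. \tag{11}$$

We set

$$\sigma=1/(K+z),\qquad \theta=K\tau,$$

so that $D=\partial_\theta+\sigma D_1$ on functions of (θ,τ,λ,μ). After the substitution (τ,λ) → (σt, λ+σβt), the function $\psi_1$ becomes exactly the sum in (4).

Let $\Gamma=\omega_1\mathbb Z+\omega_2\mathbb Z$. This group is discrete because the frequencies are rational. Since $|\omega_\alpha|\le2/(\ell+1)$, only finitely many non-zonal modes have $\omega_\alpha\in\Gamma$. We take ℓ₀ at least as large as their degrees.

**Lemma 3.** *Let (β,z) range over a closed box on which Lemmas 1 and 2 hold. For every p ≥ 2 there are polynomials in σ,*

$$\mathbf X=\mathbf x+\sigma\{\chi_1+g_1,\mathbf x\}+O(\sigma^2),\qquad f(\mu)=2\mu+O(\sigma^2),$$

*such that |**X**|² − 1, J − 1 and Q − f are $O(\sigma^{p+1})$. Their coefficients are finite sums of terms $c(\tau)e^{i\nu\theta}Y_\alpha$, with ν ∈ Γ and c smooth in (τ,β,z). The components $X_1,X_3$ are even and $X_2$ is odd. Here $\chi_1=\partial_\theta^{-1}\psi_1$, and $g_1(\tau,\mu)$ has zero mean in τ and is determined by $\psi_1$.*

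*Proof.* We work with formal series in σ and truncate at the end. Put $U_\chi=\exp\{\chi,\cdot\}$ and

$$\mathbf X=U_gU_\chi\mathbf x,\qquad \chi=\sum_{n\ge1}\sigma^n\chi_n,\qquad Dg=G=\sum_{n\ge2}\sigma^nG_n(\tau,\mu).$$

The $\chi_n$ are odd. The $G_n$ are even and have zero mean in τ, so $g=\sigma^{-1}\partial_\tau^{-1}G$. Then |**X**| = J = 1 identically, and differentiation of the exponentials gives

$$\psi=\int_0^1U_{-s\chi}D\chi\,ds+U_{-\chi}G .$$

Let $f=2\mu+\sum_{n\ge2}\sigma^nf_n(\mu)$, with each $f_n$ of zero mean. Since $U_gf=f$, the equation Q = f becomes

$$\mathcal E:=\nabla^2\psi+2\mu-U_{-\chi}f=0 .$$

The series ℰ is even and has zero mean over the sphere. The unknowns of order n first enter its coefficient $\mathcal E_n$, through

$$(\nabla^2\partial_\theta+2\partial_\lambda)\chi_n+\nabla^2G_n-f_n . \tag{12}$$

The operator acting on $\chi_n$ has the symbol $iN_\alpha(\omega_\alpha-\nu)$. So $\chi_n$ can cancel every term except the resonant ones and those with m = ν = 0. The latter are canceled by $G_n$ and $f_n$.

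For the resonant terms we use the identity

$$\mathcal R:=(D+\{\psi,\cdot\})\mathcal E=D\nabla^2\psi+2\partial_\lambda\psi+\{\psi,\nabla^2\psi\}.$$

If $\mathcal E=O(\sigma^n)$, then $\mathcal R_n=\partial_\theta\mathcal E_n$, so $\Pi\mathcal E_n=0$ exactly when $\Pi\mathcal R_n=0$. Note that Π annihilates the range of $\nabla^2\partial_\theta+2\partial_\lambda$. Our choice of $\chi_1$ gives $\mathcal E_1=0$, and (8) gives $\Pi\mathcal E_2=0$.

Suppose that $\mathcal E=O(\sigma^n)$ and $\Pi\mathcal E_n=0$, with n ≥ 2. First cancel $\mathcal E_n$ by (12). Then add an odd resonant function w to $\chi_n$. This leaves $\mathcal E_n=0$ and changes ψ by $\sigma^n\partial_\theta w+O(\sigma^{n+1})$. It therefore changes $\Pi\mathcal R_{n+1}$ by $\Lambda\partial_\theta w$. By Lemma 2 we can choose w so that $\Pi\mathcal R_{n+1}=0$. The frequencies of w lie in Γ, since those within a block of Λ differ by elements of Γ. This completes the induction. ∎

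**5. Small divisors.** For the approximate solution of Lemma 3 define

$$\mathcal A=-\sum_i\{X_i,\{X_i,\cdot\}\}=-\nabla^2+\sigma\mathcal A_1+O(\sigma^2),\qquad \mathcal A_1=\big[\{\chi_1+g_1,\cdot\},-\nabla^2\big].$$

The expansion holds for operators $H^{s+1}\to H^{s-1}$ on the sphere, uniformly in τ, and may be differentiated in β and z. The operator 𝒜 is symmetric and changes m by at most a constant R.

We fix the constants in the following order.

1. Take a closed coordinate box in 𝒪, and let C₀ bound the norm of $\partial_\beta\mathcal A_1:H^1\to H^{-1}$ on it.
2. Take ℓ₀ as in Secs. 3 and 4, with $\ell_0^2\ge4(C_0+2)$.
3. Take a smaller closed box 𝔅 on which Lemma 2 holds.
4. Let K be large and divisible by the denominators of all $\omega_\alpha$ with ℓ ≤ ℓ₀, and put ε = 1/K.

Thus σ/ε → 1. Constants C may depend on p, but the exponents of ε in this section do not.

Expand real even functions of zero spatial mean as $u=\sum u_{k\alpha}e^{ik\tau}Y_\alpha$. The coefficients are real. Put $\|u\|_s^2=\sum N_\alpha^su_{k\alpha}^2$. To each site (k,α) attach κ = k + mβ. Let P delete the sites with κ = 0, and let ρ be multiplication by m/κ on the others.

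The variation δ**X** = {χ,**X**} gives $\delta Q=\{\chi,Q\}-\mathcal AD\chi$. With Q replaced by f and u = Dχ, this is $P\delta Q=-Lu$, where

$$L=P(\mathcal A-\sigma^{-1}f'\rho)P .$$

Multiplication by f′(μ) commutes with P and ρ, so L is symmetric.

**Proposition.** *For all large K there is (β,z) ∈ 𝔅, with $K^{24}\beta$ an integer, such that L is invertible and $\|L^{-1}F\|_1\le\varepsilon^{-76}\|F\|_{-1}$.*

*Proof.* Put M = K², and let $L_M$ be the compression of L to |m| ≤ M. An eigenvector of L or $L_M$ will mean a solution of $Lu=-\eta\nabla^2u$, or of the same equation for $L_M$, with $\|u\|_1=1$. We first choose β to control $L_M$ and then choose z to control L.

*(a) Eigenvalue variation.* Suppose that all retained sites have |κ| ≥ γ. The sites with $|\rho|>\sigma N_\alpha/10$ have ℓ ≤ 10/(σγ) and |κ| ≤ 10/σ. Their number is at most $C\varepsilon^{-3}\gamma^{-2}$. On the span of the other sites, $\langle u,Lu\rangle\ge\frac12\|u\|_1^2$. By the min–max principle, the spectrum below 1/2 consists of at most $C\varepsilon^{-3}\gamma^{-2}$ eigenvalues.

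Now let one parameter vary over an interval, with the same retained sites. Suppose that for all eigenvectors with |η| ≤ δ, the quantity ⟨u,L′u⟩ has one sign and is at least ε/2 in size. The ordered eigenvalues are Lipschitz, and almost everywhere their derivatives are values of ⟨u,L′u⟩. So each of them crosses [−δ,δ] at most once, at speed at least ε/2. The parameter values with an eigenvalue in [−δ,δ] therefore have measure at most

$$C\varepsilon^{-4}\gamma^{-2}\delta . \tag{13}$$

*(b) An a priori estimate.* Let u be an eigenvector with |η| ≤ ε², and put $\zeta=\sigma^{-1}f'\rho u$. On the retained sites,

$$\zeta=-\nabla^2u+\sigma\mathcal A_1u+O(\varepsilon^2) \tag{14}$$

in the norm $\|\cdot\|_{-1}$. Also $2\sigma^{-1}\rho u=(2/f')\zeta=\zeta+O(\varepsilon^2)$. Hence, with the error measured in the same norm,

$$N_\alpha\Big(1-\frac{\omega_\alpha}{\sigma\kappa}\Big)u_{k\alpha}=-\sigma(\mathcal A_1u)_{k\alpha}+O(\varepsilon^2). \tag{15}$$

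In particular,

$$\sum N_\alpha\Big(1-\frac{\omega_\alpha}{\sigma\kappa}\Big)^2u_{k\alpha}^2\le C\varepsilon^2 . \tag{16}$$

*(c) The long waves drop out.* We claim that for such eigenvectors of $L_M$, the part with ℓ ≤ ℓ₀ tends to zero as K → ∞, uniformly on 𝔅. It suffices to consider a sequence along which (β,z) converges.

By (16), the zonal part of u is O(ε). For each fixed non-zonal α, all but O(ε) of $u_{k\alpha}$ is concentrated in any given neighborhood of $k/K=\omega_\alpha$. For ℓ ≤ ℓ₀ write $k=K\omega_\alpha+k'$. Then

$$1-\frac{\omega_\alpha}{\sigma\kappa}=\frac{k'+\xi_\alpha}{\kappa},$$

and (16) gives $\sum_{k'}\min(|k'|,K)^2u_{k\alpha}^2\le C$. Along a subsequence, the functions $\sum_{k'}u_{k\alpha}e^{ik'\tau}$ therefore converge in L² to limits $v_\alpha(\tau)$.

Divide (15) by σ and pass to the limit at fixed k′. The left side tends to $N_\alpha(k'+\xi_\alpha)\hat v_\alpha(k')/\omega_\alpha$. On the right side only finitely many modes α′ contribute, with matrix elements

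$$\int Y_\alpha^*\,\mathcal A_1Y_{\alpha'}=(N_{\alpha'}-N_\alpha)\int\{\chi_1+g_1,Y_{\alpha'}\}Y_\alpha^* .$$

By the concentration just noted, only terms whose fast frequencies match survive. For $g_1$ this requires α′ = α, and the coefficient vanishes. For $\chi_1$ it requires α = α′ + j.

In that case $N_\alpha\omega_\alpha=N_{\alpha'}\omega_{\alpha'}+N_j\omega_j$, and so

$$(N_{\alpha'}-N_\alpha)\,\omega_\alpha/\omega_j=N_{\alpha'}-N_j .$$

The j-th term of $\chi_1$ is that of $\psi_1$ divided by $i\omega_j$. Comparison with (9) shows that the limit equation is Λv = 0. The function v is even, and the equation makes it smooth. Lemma 2 gives v = 0, which proves the claim.

*(d) Choice of β.* Fix z = z₀ at the center of its range. Keep those β in the middle half of their range for which

$$\mathrm{dist}(m\beta,\mathbb Z)\ge\varepsilon^3\quad(1\le m\le M),\qquad \mathrm{dist}(m\beta,\mathbb Z)\ge\varepsilon^{1/2}\quad(|m-M|\le17R). \tag{17}$$

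This removes a set of measure $O(\varepsilon^{1/2})$ and leaves at most $C\varepsilon^{-4}$ intervals.

Since $\partial_\beta\rho=-\rho^2$, an eigenvector of $L_M$ with |η| ≤ ε² satisfies

$$\langle u,\partial_\beta L_Mu\rangle=\sigma\langle u,\partial_\beta\mathcal A_1u\rangle+\sigma\langle\zeta,\zeta/f'\rangle+O(\varepsilon^2).$$

By (14) and (c), the part of ζ with ℓ > ℓ₀ has $\|\cdot\|_{-1}$ norm 1 − o(1). Hence $\|\zeta\|_0^2\ge\ell_0^2(1-o(1))$, and

$$\langle u,\partial_\beta L_Mu\rangle\ge\sigma(\ell_0^2/4-C_0-1)\ge\sigma .$$

Apply (13) on each interval with γ = ε³ and δ = ε¹⁵. The total excluded measure is O(ε). We obtain β₀ satisfying (17) at which $L_M$ has no spectrum in [−ε¹⁵, ε¹⁵].

Near (β₀,z₀), the parameter derivatives of $L_M$ have norm at most Cε⁻⁷. So half of this gap persists when β and z move by at most ε²³, and so does (17) with a factor 1/2. Fix β in this range with $K^{24}\beta\in\mathbb Z$. All retained sites of L now have |κ| ≥ ε²⁴.

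*(e) Choice of z.* Let |z − z₀| ≤ ε²³, and let u be an eigenvector of L with |η| ≤ ε¹⁶. On the strip where |m| is within 17R of M, (17) gives $|\omega_\alpha/\sigma\kappa|\le C\varepsilon^{1/2}$.

Let $w_i$ be the $\|\cdot\|_1$ norm of u on the narrower strip of half-width (17 − i)R. The operator $\mathcal A+\nabla^2$ is O(ε) and changes m by at most R. Testing the eigenvalue equation with u restricted to a strip therefore gives $w_{i+1}\le C\varepsilon w_i$. Thus $w_{16}\le C\varepsilon^{16}$.

It follows that the part $u_M$ of u with |m| ≤ M satisfies $\|L_Mu_M\|_{-1}\le C\varepsilon^{16}$. The gap from (d) gives $\|u_M\|_1\le C\varepsilon$.

On sites with |m| > M and |κ| ≥ 1/4 we have $|\omega_\alpha/\sigma\kappa|\le C\varepsilon$. By (16), u is O(ε) there too. Up to O(ε), then, u is supported on sites with |κ| < 1/4.

Two such sites are coupled by $\partial_z\mathcal A_1$ only through Fourier components of $\partial_z(\chi_1+g_1)$ with |κ| < 1/2. The function $g_1$ has none, because for it κ is a nonzero integer. Those of $\chi_1$ have bounded k, whereas its spectrum is centered at $k=\pm K\omega_j$, so they are smaller than any power of ε. Hence $\langle u,\partial_z\mathcal A_1u\rangle=O(\varepsilon)$. Since $\partial_z\sigma^{-1}=1$, (14) gives

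$$\langle u,\partial_zLu\rangle=\sigma\langle u,\partial_z\mathcal A_1u\rangle-\sigma\langle u,\zeta\rangle+O(\varepsilon^2)=-\sigma+O(\varepsilon^2).$$

Apply (13) with γ = ε²⁴ and δ = ε⁷⁶. The excluded values of z have measure O(ε²⁴), while the interval has length 2ε²³. Any remaining z proves the proposition. ∎

**6. From the series to exact solutions.** Fix β and z as in the Proposition. Let $\mathcal W^s$ be the space with norm

$$\|F\|_{L^2_\tau H^s}+\|\varepsilon\partial_\tau F\|_{L^2_\tau H^s},$$

and let $\mathcal V^s=\{F:\ F,\,DF\in\mathcal W^s\}$. For s ≥ 2 both are algebras and embed in $C^0_\tau H^s$, with constants $O(\varepsilon^{-1/2})$. Below, c ≥ 1 denotes an exponent that depends on r but not on p.

We first bound L⁻¹ in these norms. The multipliers min(1 + ε|k|, n) preserve parity and commute with P, ρ and f′. Their commutators with 𝒜 are bounded from $\|\cdot\|_1$ to $\|\cdot\|_{-1}$, uniformly in n and ε. Letting n → ∞, the Proposition bounds $L^{-1}:\mathcal W^{-1}\to\mathcal W^1$ by Cε⁻¹⁵².

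Next write Lu = F as

$$-\nabla^2u+P(\mathcal A+\nabla^2)u=F+\sigma^{-1}f'\rho u .$$

The left side is invertible from $\mathcal W^{s+1}$ to $\mathcal W^{s-1}$ by a Neumann series. The last term is bounded in $\mathcal W^{s-1}$ by $C\varepsilon^{-25}\|u\|_{\mathcal W^s}$. Induction on s gives

$$\|L^{-1}F\|_{\mathcal W^{r+2}}\le C\varepsilon^{-c}\|F\|_{\mathcal W^r}. \tag{18}$$

We now correct the approximate solution by setting

$$\tilde{\mathbf X}=\mathbf X+y_1\mathbf X+\nabla y_2\cdot\nabla\mathbf X+\{D^{-1}u,\mathbf X\}.$$

The unknowns $(y_1,y_2,u)\in\mathcal V^{r+1}\times\mathcal V^{r+2}\times\mathcal W^{r+2}$ are even. The functions $y_2$ and u have zero spatial mean, and u = Pu. On the range of P, the norm of D⁻¹ is at most Cε⁻²⁵. Consider

$$\mathcal F=\Big(\tfrac12(|\tilde{\mathbf X}|^2-1),\ \ \tilde J-\text{(spatial mean of }\tilde J),\ \ P\tilde Q\Big).$$

This is a polynomial map of degree three into the even functions in $\mathcal V^{r+1}\times\mathcal V^r\times\mathcal W^r$. Its last two components have zero spatial mean. Its second derivative is $O(\varepsilon^{-c})$ on the unit ball. By Lemma 3 and Pf = 0, we have $\mathcal F(0)=O(\varepsilon^p)$.

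Up to an operator of norm $O(\varepsilon^{p-c})$, the derivative of ℱ at zero is

$$\mathcal T(y_1,y_2,u)=\big(y_1,\ \ \nabla^2y_2+3(y_1-\bar y_1),\ \ -Lu+\mathcal S(y_1,y_2)\big).$$

Here $\bar y_1$ is the spatial mean of $y_1$, and 𝒮 is linear with norm $O(\varepsilon^{-c})$. The operator 𝒯 is triangular. By (18), after enlarging c, its inverse has norm $O(\varepsilon^{-c})$.

Choose p = 4c + 4. For large K, the map $\mathrm{id}-\mathcal T^{-1}\mathcal F$ is a contraction of the ball of radius $\varepsilon^{p-c-1}$. Its fixed point solves ℱ = 0.

For this solution $|\tilde{\mathbf X}|=1$, and $\tilde J$ depends only on τ. The map $\tilde{\mathbf X}(\tau,\cdot)$ is C¹-close to the identity, so it is a diffeomorphism of the sphere and $\tilde J=1$. The equation $P\tilde Q=0$ means $D\tilde Q=0$. Thus (11) holds exactly, and (10) is the flow of a solution of (1). The solution is classical, since its vorticity is in $H^r\subset C^1$. Property (5) follows from (10). Since β is rational, the flow is periodic and the particle paths are closed.

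It remains to prove (4), with ψ normalized to zero mean. Uniformly in τ, we have $\tilde Q=2\mu+O(\sigma^2)$ in $H^r$ and

$$\tilde{\mathbf X}=\mathbf x+\sigma\{\chi_1+g_1,\mathbf x\}+O(\sigma^2)\quad\text{in }H^{r+1}.$$

Since $\nabla^2\psi_1+2\partial_\lambda\chi_1=0$, it follows that

$$(2\mu+\sigma\nabla^2\psi_1)\circ\tilde{\mathbf X}=2\mu+O(\sigma^2)\quad\text{in }H^r .$$

Subtract this from $(2\mu+\nabla^2\psi)\circ\tilde{\mathbf X}=\tilde Q$ and compose with $\tilde{\mathbf X}^{-1}$. The result is $\nabla^2(\psi-\sigma\psi_1)=O(\sigma^2)$ in $H^r$, which is (4). The theorem is proved. ∎

**7. Intra-seasonal oscillations as exact solutions.** The theorem answers several questions that the truncated model leaves open.

- *Must the energy eventually leak out of the triad?* No. For our solutions, all other modes together hold a fraction O(σ²) of the energy at all times. By (5), the energy of every spherical harmonic is exactly periodic, with period 2π/σ.
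- *How much energy can be exchanged?* The set 𝒪 is arbitrary, so any energy history of the triad equations in 𝒟 can be approximated up to scaling. Near I₁ = I₂ and h = 0, almost all the energy passes from the third mode to the other two and back.
- *Is isolation necessary?* No. The triad Δ₂ has four neighbors, and Δ₃ and Δ₄ have one each. Their modes remain at amplitude O(σ²).
- *What is the role of the zonal flow?* The solutions contain a zonal flow of size O(σ²). Its steady part is fixed by the requirement that particles at all latitudes return at the same time. Its oscillating part has the period of the energy exchange.

**8. Conclusions.**

- The energy exchange in the four triads of [1] is a property of the full barotropic vorticity equation. It requires no truncation, averaging, forcing or topography.
- The same holds for every loop-free triad with Z ≠ 0. By (6) and (7), loop-freeness can be decided by a finite calculation.
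- The theorem asserts existence at sufficiently small amplitude. It does not assert that the solutions are stable, and it gives no numerical value for the amplitude threshold. Whether they extend to the amplitudes of the real atmosphere remains open.
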